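# Cohen–Macaulay embeddings of blow-ups: a short proof of Lavila-Vidal's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lavila-Vidal proved that if the Rees algebra of a homogeneous ideal $I$ is locally Cohen–Macaulay, then, under a necessary condition on the base ring, $k[(I^e)_c]$ is Cohen–Macaulay for all $e\ge1$ and $c\ge de+\alpha$. This contains a conjecture of Conca, Herzog, Trung and Valla. We give a short proof from textbook facts on local cohomology. It uses no canonical module of the Rees algebra, no sheaf cohomology, no spectral sequence, and no theorem on the regularity of powers of ideals.

## 1. Introduction

Throughout, $k$ is any field, $A$ is a standard graded $k$-algebra of dimension $n\ge1$, and $\mathfrak m=A_+$. The homogeneous ideal $I$ is generated in degrees $\le d$ and lies in no minimal prime of $A$. Put $R=A[It]$. For $e\ge1$ and $c>de$, the ring
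$$D(c,e)=k[(I^e)_c]$$
is a homogeneous coordinate ring of the blow-up $X$ of $\operatorname{Proj}A$ along $I$. We write CM for Cohen–Macaulay.

**Theorem 1.** *Suppose that $A$ is equidimensional and that $A_{\mathfrak p}[I_{\mathfrak p}t]$ is CM for every homogeneous prime $\mathfrak p\ne\mathfrak m$. The following are equivalent.*

- *(a) $H^i_{\mathfrak m}(A)_0=0$ for all $i<n$.*
- *(b) $D(c,e)$ is CM for some $e\ge1$ and $c>de$.*
- *(c) There is $\alpha\ge1$ such that $D(c,e)$ is CM for all $e\ge1$ and all $c\ge de+\alpha$.*

The implication (a)⇒(c) is the main result on linear bounds in Lavila-Vidal's thesis [L2, Theorem 18 = Theorem 3.5.3]. The hypotheses hold whenever $R$ is CM. So Theorem 1 also contains [L2, Theorem 7]. For a polynomial ring $A$ it gives the conjecture of [CHTV] that a CM Rees algebra has a CM diagonal, first proved in [L1] (see [L2, Theorem 6]).

### Previous proofs

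Cutkosky and Herzog [CH] obtained a bound of the form $c\ge fe$ for locally complete intersections and some other ideals. After [L2], Hà and Trung [HT, Theorems 2.2 and 2.4] reproved Theorem 1 with a sharp explicit constant. They also treated blow-ups whose local Rees algebras are not CM. Theirs is the simplest earlier proof I know.

Both [L2] and [HT] compute sheaf cohomology on $X$ by pushing it down to $\operatorname{Proj}A$. They do this twice, once for $R$ and once for its canonical module $\omega_R$.

### What is new

The contribution here is the proof, not the statement. All three proofs must show that the lower local cohomology of $D(c,e)$ vanishes in each degree. They compare as follows.

| Task | In [L2] and [HT] | Here |
|---|---|---|
| Reduction to $A$ | The $a$-invariant of a Rees algebra [TI], Hyry's lemma [Hy, Lemma 2.3], higher direct images, the Leray spectral sequence | One element acts both surjectively and nilpotently (Lemma 3), so two Mayer–Vietoris terms cancel |
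| Positive degrees | A linear bound for the regularity or $a_*$-invariant of $I^v$ ([CHT], [Ko], [TW], [L2, Theorem 3.4.6]) | Serre's finiteness theorem for the ring $A[I_dt]$ |
| Negative degrees | Serre duality on $X$, then both rows above again for $\omega_R$ | An Ext module over a polynomial ring is killed by a power of $\mathfrak m$ (Lemma 4) |

The last row is the main saving. A finitely generated bigraded module killed by a power of $\mathfrak m$ vanishes on a whole half-plane of bidegrees. This handles all $e\ge1$ at once, so the $\omega_R$ half of the earlier proofs is not needed.

Several ingredients are borrowed.

- The diagonal point of view is from [STV] and [CHTV]. The Mayer–Vietoris sequence is used in this setting in [Hy] and [L2, §2.1].
- The truncated Rees algebra $A[I_dt]$ is studied in [CHa] and [HT].
- Lemma 4 adapts the argument of [L2, Lemma 3.2.2], which uses a smaller ideal and obtains a quadrant rather than a half-plane.
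- The statement of Lemma 3 is known [HT, Lemma 1.1]; compare [Li, Theorem 4.1]. Our direct proof combines localization at a minimal prime with the usual argument that top local cohomology is not finitely generated.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is not needed for it. There the same method gives the general existence criterion [L2, Theorem 10] and the assertion about resolutions in [L2, Theorem 6].

## 2. Preliminaries

We compute local cohomology by Čech complexes, and we use Grothendieck's description of depth and dimension by local cohomology. We also use three standard facts.

**Serre finiteness** [BS, 15.1.5]. Let $T=T_0[T_1]$ be a Noetherian graded ring. Each $H^i_{T_+}(T)_v$ is a finitely generated $T_0$-module, and for $v\gg0$ it is zero for all $i$.

**Two exact sequences** [BS, 3.2.3 and 8.1.2]. For ideals $\mathfrak a,\mathfrak b$, an element $x$ and a module $L$, the following sequences are exact, and they respect any gradings present:
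$$\cdots\to H^i_{\mathfrak a+\mathfrak b}(L)\to H^i_{\mathfrak a}(L)\oplus H^i_{\mathfrak b}(L)\to H^i_{\mathfrak a\mathfrak b}(L)\to H^{i+1}_{\mathfrak a+\mathfrak b}(L)\to\cdots,$$
$$\cdots\to H^i_{\mathfrak b+(x)}(L)\to H^i_{\mathfrak b}(L)\to H^i_{\mathfrak b}(L)_x\to H^{i+1}_{\mathfrak b+(x)}(L)\to\cdots.$$

**Local duality over a polynomial ring** [GW, Theorem 2.2.2]. Let $S$ be a bigraded polynomial ring over $k$ in $N$ variables. Suppose their bidegrees lie in an open half-plane bounded by a line through the origin, and let $\sigma$ be the sum of these bidegrees. Let $M$ be the ideal of the variables and $L$ a finitely generated bigraded module. Then $H^i_M(L)_w$ is the $k$-dual of $\operatorname{Ext}^{N-i}_S(L,S)_{-w-\sigma}$.

The second exact sequence has the following consequence.

**Lemma 2.** *Let $T$ be a Noetherian $\mathbb N$-graded ring, $\mathfrak a\subset T_0$ an ideal, and $v$ an integer. If $H^i_{T_+}(T)_v$ is $\mathfrak a$-torsion for all $i$, then the natural map $H^i_{\mathfrak aT+T_+}(T)_v\to H^i_{T_+}(T)_v$ is an isomorphism for all $i$.*

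*Proof.* Adjoin generators $x$ of $\mathfrak a$ to $T_+$ one at a time. At each step the localized terms of the second sequence vanish in degree $v$. ∎

### The truncated Rees algebra

Let $J=I_dA$. Since $I$ is generated in degrees $\le d$, we have $J^v=(I^v)_{\ge dv}$. In particular $J_{\mathfrak p}=I_{\mathfrak p}$ for $\mathfrak p\neq\mathfrak m$. Put
$$B=A[Jt],\qquad B_{u,v}=(I^v)_{dv+u}\,t^v\quad(u,v\ge0).$$
This algebra is generated by $B_{1,0}=A_1$ and $B_{0,1}=I_dt$. Let $P$ and $Q$ be the ideals generated by these two spaces, and let $M=P+Q$. For a bigraded module $L$, write $L_{*,v}=\bigoplus_uL_{u,v}$, and define $L_{u,*}$ similarly.

The minimal primes of $B$ are the ideals $\mathfrak pA[t]\cap B$ with $\mathfrak p$ minimal in $A$. The corresponding quotient has fraction field $\operatorname{Frac}(A/\mathfrak p)(t)$. Hence $\dim B=n+1$, and $B$ is equidimensional if and only if $A$ is. The same holds for $R$. In particular, $A$ is equidimensional when $R$ is CM.

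Now let $e\ge1$ and $p=c-de\ge1$. Then
$$D:=D(c,e)=\bigoplus_s B_{ps,es}.$$
This ring has dimension $n$. To see this, take a minimal prime $\mathfrak p$ with $\dim A/\mathfrak p=n$ and an element $f\in I_d\setminus\mathfrak p$. The inclusions $f^{es}A_{ps}\subset (I^{es})_{cs}\subset A_{cs}$ give
$$\dim_k(A/\mathfrak p)_{ps}\le\dim_kD_s\le\dim_kA_{cs}.$$

A basis of $D_1=B_{p,e}$ generates the ideal $P^pQ^e$, which has the same radical as $PQ$. In the Čech complex of $B$ on this basis, the part in bidegrees $\mathbb Z\cdot(p,e)$ is the Čech complex of $D$. Thus
$$H^i_{D_+}(D)_s=H^i_{PQ}(B)_{ps,es}.\tag{1}$$

Inverting elements of $B_{1,0}$ does not change the second degree, and inverting elements of $B_{0,1}$ does not change the first. Therefore
$$H^i_P(B)_{*,0}=H^i_{\mathfrak m}(A),\qquad H^i_P(B)_{u,v}=H^i_Q(B)_{u,v}=0\quad\text{if }u,v<0.\tag{2}$$

We compute (1) from the Mayer–Vietoris sequence
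$$\cdots\to H^i_M(B)\to H^i_P(B)\oplus H^i_Q(B)\to H^i_{PQ}(B)\to H^{i+1}_M(B)\to\cdots.\tag{3}$$

## 3. Proof of Theorem 1

Assume the hypotheses of the theorem.

**Lemma 3.** *For $v\ge0$ and all $i$, the $A$-module $H^i_Q(B)_{*,v}$ is $\mathfrak m$-torsion.*

*Proof.* By Serre finiteness for the grading by $t$, the module $E=\bigoplus_iH^i_Q(B)_{*,v}$ is a finitely generated graded $A$-module. Choose $f\in J$ outside all minimal primes of $A$. Then $B_f=A_f[t]$ and $QB_f=(t)$. The only local cohomology of $A_f[t]$ at $(t)$ is $A_f[t,t^{-1}]/A_f[t]$, which lies in negative $t$-degrees. So $E_f=0$, and $f$ acts nilpotently on $E$.

Suppose that $E$ is not $\mathfrak m$-torsion. Then its support has a minimal prime $\mathfrak p\ne\mathfrak m$, and $\mathfrak p$ is homogeneous. The ring $T=B\otimes_AA_{\mathfrak p}=A_{\mathfrak p}[I_{\mathfrak p}t]$ is CM. Let $\mathfrak n$ be its maximal ideal $\mathfrak pT+T_+$, and let $h=\dim T_{\mathfrak n}$. Since $E_{\mathfrak p}$ has finite length, Lemma 2 gives
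$$E_{\mathfrak p}\cong\bigoplus_iH^i_{\mathfrak n}(T)_v=H^h_{\mathfrak n}(T)_v.$$
The element $f$ avoids the minimal primes of the CM ring $T$. So it is a nonzerodivisor on $T$, and $H^h_{\mathfrak n}(T/fT)=0$. Hence $f$ acts surjectively on $H^h_{\mathfrak n}(T)_v$. It also acts nilpotently, so $E_{\mathfrak p}=0$. This is a contradiction. ∎

**Lemma 4.** *For $i\le n$ and $u\ll0$, we have $H^i_M(B)_{u,*}=0$.*

*Proof.* Write $B$ as a quotient of a polynomial ring $S$ in $N$ variables of bidegrees $(1,0)$ and $(0,1)$. Every component of $\operatorname{Spec}B$ has codimension $g=N-n-1$. Consider the finitely generated bigraded $B$-module
$$W=\bigoplus_{j>g}\operatorname{Ext}^j_S(B,S).$$

Let $\mathfrak q$ be a bihomogeneous prime of $B$ not containing $P$. Then $\mathfrak p=\mathfrak q\cap A$ is homogeneous and different from $\mathfrak m$. The ring $B_{\mathfrak q}$ is a localization of $A_{\mathfrak p}[I_{\mathfrak p}t]$, so it is CM. By the Auslander–Buchsbaum formula it has projective dimension $g$ over the corresponding localization of $S$. Hence $W_{\mathfrak q}=0$.

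The minimal primes of $W$ are bihomogeneous, so they all contain $P$. Thus a power of $P$ kills $W$, and therefore $W_{u,*}=0$ for $u\gg0$. Since $i\le n$ means $N-i>g$, local duality gives the claim. ∎

**Proof of Theorem 1.** In a bidegree with $u,v<0$, (2) and (3) give $H^i_{PQ}(B)_{u,v}\cong H^{i+1}_M(B)_{u,v}$.

In a bidegree with $v\ge0$, Lemmas 2 and 3 show that $H^i_M(B)\to H^i_Q(B)$ is an isomorphism for every $i$. So in this bidegree (3) breaks into short exact sequences, and the image of $H^i_M(B)$ is a complement to $H^i_P(B)$. Hence $H^i_{PQ}(B)_{u,v}\cong H^i_P(B)_{u,v}$.

Together with (1) and (2), this gives, for all $e\ge1$ and $p=c-de\ge1$,
$$H^i_{D_+}(D)_s\cong\begin{cases}H^i_P(B)_{ps,es}&\text{if } s>0,\\ H^i_{\mathfrak m}(A)_0&\text{if } s=0,\\ H^{i+1}_M(B)_{ps,es}&\text{if } s<0.\end{cases}\tag{4}$$
The ring $D$ is CM exactly when these groups vanish for all $i<n$ and all $s$. The middle line proves (b)⇒(a).

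When $B$ is graded by its first degree, its irrelevant ideal is $P$. By Serre finiteness and Lemma 4, there is $\alpha\ge1$ with
$$H^i_P(B)_{u,*}=0\quad\text{and}\quad H^{i+1}_M(B)_{-u,*}=0\qquad\text{for all }i<n,\ u\ge\alpha.$$
If $p\ge\alpha$, the first and last lines of (4) therefore vanish for $i<n$, whatever $e$ is. This proves (a)⇒(c). The implication (c)⇒(b) is trivial. ∎

**Remark (the best constant).** Assume (a). Let $\Sigma$ be the set of pairs $(u,v)$ of positive integers such that $H^i_P(B)_{u,v}\ne0$ or $H^{i+1}_M(B)_{-u,-v}\ne0$ for some $i<n$. By (4), $D(de+p,e)$ is CM if and only if no positive integer multiple of $(p,e)$ lies in $\Sigma$. So the least $\alpha$ in (c) is $1+\max\{u:(u,v)\in\Sigma\}$, or $1$ if $\Sigma$ is empty. Thus the shorter proof loses nothing in the constant.

## 4. Complements

We now drop the hypotheses of Theorem 1. The two results below mention $R$ itself, so we grade it by $R_{u,v}=(I^v)_{dv+u}t^v$, where $v\geq 0$ and $u$ may be negative.

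Let $I$ have generators of degrees $d_1,\dots,d_r\le d$. Then $R$ is a quotient of $S=k[X_1,\dots,X_m,Y_1,\dots,Y_r]$, where $m=\dim_k A_1$ and
$$\deg X_i=(1,0),\qquad\deg Y_j=(d_j-d,1).$$
We also write $P,Q,M$ for the ideals generated by the $X_i$, by the $Y_j$, and by all the variables. The ring $B$ has such a presentation with every $d_j=d$.

A monomial of bidegree $(u,v)$ has at least $u$ factors $X_i$ and exactly $v$ factors $Y_j$. Also, $X_i^{p+e(d-d_j)}Y_j^e$ has bidegree $(p,e)$. This has two consequences for a finitely generated bigraded $S$-module $L$.

1. For $p,e\ge1$, the space $S_{p,e}$ generates an ideal with the same radical as $PQ$. So formula (1) holds for $L$ and its diagonal $L_\Delta=\bigoplus_sL_{ps,es}$.
2. A power of $PQ$ kills $L$ if and only if $L_{u,v}=0$ for all $u,v\gg0$.

### The general existence criterion

**Theorem 5** ([L2, Theorem 10]). *Let $n\ge2$. The following are equivalent.*

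- *(a) Some $D(c,e)$ with $e\ge 1$ and $c>de$ is CM.*
- *(b) $X$ is CM and equidimensional, $H^0(X,\mathcal O_X)=k$, and $H^i(X,\mathcal O_X)=0$ for $0<i<n-1$.*
- *(c) $H^i_M(R)_{u,v}=0$ for $i\le n$ and all $u,v\ll0$, and $H^i_{PQ}(R)_{0,0}=0$ for $i<n$.*
- *(d) There is $\alpha\geq 1$ such that $D(c,e)$ is CM for all $e\ge\alpha$ and $c\ge de+\alpha$.*

*Proof.* Let $T$ be $B$ or $R$. We first show that
$$X\text{ is CM and equidimensional}\iff H^i_M(T)_{u,v}=0\ \text{ for }i\le n\text{ and all }u,v\ll0.\tag{5}$$

For $x\in A_1$ and $y\in I_dt$ we have $R_{xy}=B_{xy}=C[x^{\pm1},y^{\pm1}]$, a Laurent polynomial ring over $C=(B_{xy})_{0,0}$. The schemes $\operatorname{Spec}C$ are the usual charts of $X$. So the left side of (5) says that $\operatorname{Spec}T\setminus V(PQ)$ is CM of pure dimension $n+1$.

Let $g$ be the codimension of $T$ in its polynomial ring $S$, and let $W=\bigoplus_{j>g}\operatorname{Ext}^j_S(T,S)$. At a prime of $T$, the module $W$ vanishes exactly when $T$ has projective dimension at most $g$ there. By Auslander–Buchsbaum, this means that $T$ is CM of codimension $g$ there. So the left side of (5) says that a power of $PQ$ kills $W$. Consequence 2 and local duality now give (5).

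Next, for every $D=D(c,e)$ we have $H^i_{D_+}(D)_0=H^i_{PQ}(R)_{0,0}$. Since $X=\operatorname{Proj}D$, the Serre–Grothendieck correspondence identifies this group with

- $0$ for $i=0$,
- $H^0(X,\mathcal O_X)/k$ for $i=1$,
- $H^{i-1}(X,\mathcal O_X)$ for $i\ge2$.

With (5), this proves (b)⇔(c). It also proves (a)⇒(b), because Proj of a standard graded CM algebra is CM and equidimensional.

Assume (b), and let $i<n$. We have just seen that $H^i_{D_+}(D)_0=0$. For $u,v\ll0$, the group $H^i_{PQ}(B)_{u,v}$ vanishes by (2), (3) and (5). For $u,v\gg0$ it vanishes because its neighbours in (3) do, by Serre finiteness for the two gradings and by local duality. Now (1) gives (d). Finally, (d)⇒(a) is trivial. ∎

### Good resolutions

In [L2], a bigraded free resolution is called *good* if, for some diagonal, the diagonals of all its terms are CM. The next result is the remaining assertion of [L2, Theorem 6].

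**Proposition 6.** *Let $A=k[X_1,\dots,X_n]$ and suppose that $R$ is CM. Let $F_\bullet$ be the minimal bigraded free resolution of $R$ over $S$. There is $\alpha$ such that every $(F_j)_\Delta$ is a CM $S_\Delta$-module whenever $p\ge\alpha$ and $e\ge1$.*

*Proof.* We claim that each summand $S(-a,-b)$ of $F_\bullet$ has $(a,b)=(0,0)$ or $0<b<r$. All shifts have $b\ge0$. The part of $F_\bullet$ in $t$-degree $0$ is a minimal $A$-free resolution of $A$, so $b=0$ occurs only for $F_0=S$.

For the upper bound, apply the proof of Lemma 3 to $R$, now allowing $\mathfrak p=\mathfrak m$. It gives $H^i_Q(R)_{*,v}=0$ for all $i$ and all $v\ge0$. Since $H^i_Q(S)=0$ for $i\ne r$, the complex $H^r_Q(F_\bullet)$ has $j$-th homology $H^{r-j}_Q(R)$. So this complex is exact in each $t$-degree $v\ge0$.

Let $b$ be the largest second shift. The top $t$-degree of $H^r_Q(S)$ is $-r$, and in that degree it is free of rank one over $A$. Hence, in $t$-degree $b-r$, our complex is a nonzero finite complex of finite free $A$-modules whose maps have entries in $\mathfrak m$. By Nakayama's lemma it is not exact. Therefore $b<r$, which proves the claim.

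Now let $L=S(-a,-b)$ be a summand and let $p>|a|$. Only $H^n_P(L)$ and $H^r_Q(L)$ can be nonzero among the modules $H^i_P(L)$ and $H^i_Q(L)$.

The module $H^n_P(S)$ has a basis of monomials with negative $X$-exponents and nonnegative $Y$-exponents. So $H^n_P(L)_{ps,es}\ne0$ requires $es\ge b$ and $ps<a$. This is impossible both when $b>0$ and when $(a,b)=(0,0)$.

The module $H^r_Q(S)$ has a basis of monomials with nonnegative $X$-exponents and negative $Y$-exponents. So $H^r_Q(L)_{ps,es}\ne0$ requires $es\le b-r<0$ and $ps\ge a$. This is also impossible.

By (1) and Mayer–Vietoris, the $i$-th local cohomology of $L_\Delta$ is therefore $H^{i+1}_M(L)_\Delta$. This vanishes unless $i=n+r-1$, so $L_\Delta$ is CM. ∎
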